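\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rstab}{\mathbb{R}^E_{\mathrm{stab}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of Generic Identifiability\\ in Continuous Lyapunov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The steady state of a linear stochastic differential equation carries information about its drift matrix. Recke and Hansen proved that, for non-Gaussian noise with diagonal cumulants and any connected graph with all self-loops, the covariance and one higher-order cumulant generically determine the parameters up to a common scale. We give a one-page proof of this theorem in full generality, using only linear algebra and a first-order expansion. When the interactions are weak, the cumulant equations decouple over pairs of nodes. Each edge of a spanning tree then says that two different weighted averages of the same two unknowns agree, so that the unknowns are equal. No trek rule, determinant expansion or combinatorial identity is needed. The proof also gives identifiability of a generic drift matrix at every fixed value of the unknown noise cumulants.
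\end{abstract}

\section{Introduction}

\subsection{Background}

A dynamical system must sometimes be studied from independent snapshots of its equilibrium, without any record of its trajectories. Continuous Lyapunov models \citep{Fitch2019,Varando2020} describe such data by a linear drift whose non-zero entries are the edges of a directed graph. With Gaussian noise, there are graphs for which the equilibrium fails to determine even a generic drift \citep{Dettling2023}. \citet{RH2026} showed that non-Gaussian noise removes this obstacle: for a connected graph with all self-loops, generically only the overall speed of the process is lost. Their proof rests on a long combinatorial analysis of a determinant. The purpose of this paper is to replace that analysis by a calculation on a single edge.

\subsection{Main contributions}

The model concerns the steady state of
\begin{equation}\label{eq:sde}
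  dX_t = MX_t\,dt + dZ_t,
\end{equation}
with a stable $d\times d$ drift matrix $M$ and L\'evy noise $Z$. Our contribution is a self-contained proof of the main theorem of \citet{RH2026}, stated below as Theorem~\ref{thm:main}. It covers every dimension $d\ge2$, every cumulant order $r\ge3$ and every connected graph with all self-loops.

As in the original proof, the task is to find one parameter at which a certain linear system is non-singular. We take $M$ within $O(\eps)$ of $-I$ and rescale the off-diagonal unknowns by $\eps$. In the limit $\eps\to0$, an edge $j\to i$ of a spanning tree imposes on the diagonal unknowns $x_1,\dots,x_d$ the condition
\begin{equation}\label{eq:key}
  \frac{x_i+x_j}{2}=\frac{x_i+(r-1)x_j}{r}.
\end{equation}
The left side comes from the covariance and the right side from the cumulant of order $r$. Since $r\neq2$, we get $x_i=x_j$, and connectedness finishes the proof.

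The values of the noise cumulants cancel from this argument, which gives a slightly stronger result, Corollary~\ref{cor:fixed}. The argument also recovers the rank formula of Recke and Hansen for disconnected graphs, Corollary~\ref{cor:components}. Finally, Example~\ref{ex:exception} answers their question of whether identifiability can fail at a parameter that does not disconnect the graph.

\subsection{Relations to existing literature}

The closest work is that of \citet{RH2026}, which contains the only earlier proof of Theorem~\ref{thm:main} known to us. We take from it the reduction to a rank condition at one parameter, the use of tensor entries with only two distinct indices, and the idea of studying lowest-order behaviour along a family of drifts supported on a spanning tree. Our family of drift matrices is theirs up to a scalar. They go on to derive a trek rule from the integral formula for the cumulants, classify the permutations that contribute to the lowest-order term in the Leibniz formula, and sum these contributions by a binomial identity proved by induction. The rescaling makes all three steps unnecessary. We also select a different set of equations, so that no ordering of the nodes or edges is required.

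Rank conditions for the covariance equation with known noise were developed by \citet{Dettling2023}. In that setting, \citet{GV2026} treat graphs with two-cycles, and they too show that a minor is non-zero by letting the off-diagonal drift tend to zero. \citet{Salehkaleybar2026} studies identification up to scale from interventions, and \citet{Recke2026discrete} study higher-order cumulants in discrete time. These results concern other models or other data than Theorem~\ref{thm:main}.

Expanding two- and three-point correlations for weak couplings is familiar in statistical physics; \citet{Dettmer2016} do so to infer asymmetric spin networks from a steady state. Rescaling the unknowns transverse to the kernel of an unperturbed matrix is a standard form of degenerate perturbation theory; see \citet[Chapter~II]{Kato1966} for that theory. None of the results cited here is assumed in our proofs.

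\section{The Continuous Lyapunov Model}

Let $G=([d],E)$ be a directed graph on $[d]=\{1,\dots,d\}$. We call $G$ connected if it is connected when directions are ignored. A matrix is stable if its spectrum lies in the open left half-plane. Write $\Rstab$ for the set of real stable matrices $M$ such that $M_{ij}=0$ unless $j\to i\in E$.

For a $d\times d$ matrix $N$ and a tensor $T$ of order $k$ on $\R^d$, let $N\cdot T$ denote the sum of the mode products, $T\times_1N+\dots+T\times_kN$. In coordinates,
\begin{equation}\label{eq:action}
  (N\cdot T)_{i_1\dots i_k}
  =\sum_{s=1}^k\sum_{l=1}^d N_{i_sl}\,T_{i_1\dots i_{s-1}\,l\,i_{s+1}\dots i_k}.
\end{equation}
For $k=2$ this is $NT+TN^{\top}$. Fix $r\ge3$, and suppose that $Z_1$ has a finite moment of order $r$ and cumulant tensors $\cC_2$ and $\cC_r$. The covariance $\Sigma$ and the order-$r$ cumulant $\cK$ of the steady state of \eqref{eq:sde} then satisfy the Lyapunov equations
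\begin{equation}\label{eq:lyap}
  M\cdot\Sigma+\cC_2=0,\qquad M\cdot\cK+\cC_r=0
\end{equation}
\citep[Proposition~1]{RH2026}. This fact serves only as motivation here, since the theorem is a statement about the equations \eqref{eq:lyap} themselves. Their solvability is standard, and Appendix~\ref{app:lyap} recalls the proof.

\begin{proposition}\label{prop:solve}
For stable $M$ and symmetric $\cC_k$, the equation $M\cdot T+\cC_k=0$ has exactly one solution $T$. It is symmetric, and its entries are rational functions of $(M,\cC_k)$ whose denominators do not vanish at any stable $M$.
\end{proposition}

A tensor is diagonal if all its entries vanish except possibly those with index $i\dots i$.

\begin{definition}
The parameter set $\Theta_G$ consists of the triples $\theta=(M,\cC_2,\cC_r)$ in which $M\in\Rstab$, the matrix $\cC_2$ is diagonal with entries $a_1,\dots,a_d>0$, and the tensor $\cC_r$ is diagonal with entries $b_1,\dots,b_d\ne0$. The map $\varphi_{G,r}$ sends $\theta\in\Theta_G$ to the solution $(\Sigma,\cK)$ of \eqref{eq:lyap}.
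\end{definition}

We need to evaluate \eqref{eq:action} only when one factor is diagonal. If $D=\diag(x_1,\dots,x_d)$, then
\begin{equation}\label{eq:rule1}
  (D\cdot T)_{i_1\dots i_k}=(x_{i_1}+\dots+x_{i_k})\,T_{i_1\dots i_k},
\end{equation}
and in particular $I\cdot T=kT$. For any matrix $N$ and $i\ne j$,
\begin{equation}\label{eq:rule2}
  (N\cdot\cC_2)_{ij}=a_jN_{ij}+a_iN_{ji},\qquad
  (N\cdot\cC_r)_{ij\dots j}=b_jN_{ij}.
\end{equation}
In the last formula only $s=1$ contributes to \eqref{eq:action}: as $r\ge3$, replacing one $j$ in $ij\dots j$ leaves an index containing both $i$ and $j$.

\section{Identifiability}

\subsection{Overview}

The equations \eqref{eq:lyap} are homogeneous in $\theta$, so $\varphi_{G,r}(c\theta)=\varphi_{G,r}(\theta)$ for all $c>0$. The theorem says that this is generically the only ambiguity. We state it in Section~\ref{sec:main}, illustrate the proof on two nodes in Section~\ref{sec:outline}, and consider the role of connectedness in Section~\ref{sec:components}. The complete proof is in Appendix~\ref{app:main}.

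\subsection{Main results}\label{sec:main}

A proper algebraic subset of an open set, such as $\Theta_G$ or $\Rstab$, is a proper subset defined by polynomial equations. It is nowhere dense and has Lebesgue measure zero.

\begin{theorem}[\citealp{RH2026}]\label{thm:main}
Suppose that $d\ge2$, that $r\ge3$, and that $G=([d],E)$ is connected and has a self-loop at every node. For all $\theta\in\Theta_G$ outside some proper algebraic subset $\cN_G$,
\begin{equation}\label{eq:fibre}
  \varphi_{G,r}^{-1}(\varphi_{G,r}(\theta))=\{c\theta : c>0\}.
\end{equation}
\end{theorem}

This statement leaves room for special noise cumulants at which every drift matrix is exceptional. Our proof shows that there are none.

\begin{corollary}\label{cor:fixed}
The set $\cN_G$ in Theorem~\ref{thm:main} can be chosen so that, for every fixed $(\cC_2,\cC_r)$ allowed in $\Theta_G$, the matrices $M$ with $(M,\cC_2,\cC_r)\in\cN_G$ form a proper algebraic subset of $\Rstab$.
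\end{corollary}

The noise cumulants are not assumed known in the corollary: the competing parameters in \eqref{eq:fibre} still range over all of $\Theta_G$.

\subsection{Outline of the proof of Theorem~\ref{thm:main} via rescaling of the unknowns}\label{sec:outline}

If two drift matrices produce the same $(\Sigma,\cK)$, then every linear combination $N$ of them makes $N\cdot\Sigma$ and $N\cdot\cK$ diagonal. We must show that, generically, such an $N$ vanishes if its trace does. We select $d^2$ of these linear conditions. Their determinant is rational in $\theta$, so one parameter at which it is non-zero suffices. The case of two nodes already contains the whole calculation.

\begin{example}\label{ex:two}
Let $d=2$, $r=3$, $a_1=a_2=2$ and $b_1=b_2=3$. For $\eps\ne0$, take the following drift $M$ and write the unknown matrix $N$ as shown:
\[
  M=\begin{pmatrix}-1&0\\ \eps&-1\end{pmatrix},\qquad
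  N=\begin{pmatrix}x_1&\eps Y_{12}\\ \eps Y_{21}&x_2\end{pmatrix}.
\]
Up to $O(\eps^2)$, the diagonal entries of $\Sigma$ and $\cK$ equal $1$, while $\Sigma_{12}=\eps/2$, $\cK_{112}=\eps/3$ and $\cK_{122}=0$. Divide the equations $(N\cdot\cK)_{122}=0$, $(N\cdot\cK)_{211}=0$ and $(N\cdot\Sigma)_{21}=0$ by $\eps$. As $\eps\to0$ they become
\[
  Y_{12}=0,\qquad
  Y_{21}+\frac{2x_1+x_2}{3}=0,\qquad
  Y_{21}+Y_{12}+\frac{x_1+x_2}{2}=0.
\]
These force $x_1=x_2$. Together with $\tr N=x_1+x_2=0$ they form a non-singular system, and so the original four equations are non-singular for small $\eps\neq0$.
\end{example}

For a general graph, three equations of this form appear on each edge of a spanning tree. Interactions between different edges are of order $\eps^2$ and disappear in the limit, so the shape and orientation of the tree play no role.

\subsection{Identification and connectedness}\label{sec:components}

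For $(\Sigma,\cK)=\varphi_{G,r}(\theta)$, define
\[
  V(\theta)=\{N\in\R^{d\times d} : N\cdot\Sigma \text{ and } N\cdot\cK \text{ are diagonal}\}.
\]
This is the kernel of the matrix called $A_{\mathrm{off}}$ by \citet{RH2026}. Using a spanning forest in place of a tree gives their result that $A_{\mathrm{off}}$ has generic rank $d^2-m$ when there are $m$ components.

\begin{corollary}\label{cor:components}
Let $r\ge3$, and let $G$ have all self-loops and $m$ connected components. Then $\dim V(\theta)\ge m$ for every $\theta\in\Theta_G$, with equality outside a proper algebraic subset.
\end{corollary}

Recke and Hansen ask whether \eqref{eq:fibre} can fail at cumulants that do not arise from a disconnected subgraph. It can.

\begin{example}\label{ex:exception}
Let $G$ be the complete graph on two nodes and let $r=3$. For $|u|<3/5$, put
\[
  M=\begin{pmatrix}-2(1-u)&1+u\\ 1-u&-2(1+u)\end{pmatrix},\qquad
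  \begin{aligned}
    (a_1,a_2)&=(6-10u,\ 6+10u),\\
    (b_1,b_2)&=(21-27u,\ 21+27u).
  \end{aligned}
\]
Since $\tr M=-4$ and $\det M=3(1-u^2)>0$, these parameters lie in $\Theta_G$, and no two of them are proportional. Substitution in \eqref{eq:lyap} shows that they all give
\[
  \Sigma_{11}=\Sigma_{22}=2,\quad \Sigma_{12}=1,\qquad
  \cK_{111}=\cK_{222}=4,\quad \cK_{112}=\cK_{122}=1.
\]
A disconnected subgraph would give $\Sigma_{12}=0$.
\end{example}

\section{Discussion}

Each hypothesis of Theorem~\ref{thm:main} has a visible role in the proof. The self-loops put $-I$ in the model. The non-zero noise cumulants let us eliminate the off-diagonal unknowns. The condition $r\ne2$ makes the two averages in \eqref{eq:key} different, which fixes the relative speed of adjacent nodes, and connectedness carries this across the graph. The argument does not address graphs with missing self-loops, where $-I$ is unavailable. Nor does it describe exactly where \eqref{eq:fibre} fails; by Example~\ref{ex:exception}, such a description must involve more than connectedness.

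\appendix

\section{Appendix -- proofs of main results}

\subsection{The Lyapunov equations}\label{app:lyap}

\begin{proof}[Proof of Proposition~\ref{prop:solve}]
Choose a basis $v_1,\dots,v_d$ of $\mathbb{C}^d$ in which $M$ is triangular, with diagonal $\lambda_1,\dots,\lambda_d$. In the lexicographically ordered basis $v_{i_1}\otimes\dots\otimes v_{i_k}$, the map $T\mapsto M\cdot T$ is triangular with diagonal entries $\lambda_{i_1}+\dots+\lambda_{i_k}$. These have negative real part, so the map is invertible. It commutes with permutations of the indices, so the solution is symmetric. Cramer's rule gives the last claim.
\end{proof}

\subsection{Proof of the main result and its corollaries}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:fixed}]
Choose a set $F\subseteq E$ of $d-1$ edges that form a spanning tree when directions are ignored. For $\theta\in\Theta_G$ and $(\Sigma,\cK)=\varphi_{G,r}(\theta)$, consider the following $d(d-1)+(d-1)+1=d^2$ linear equations in $N\in\R^{d\times d}$:
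\begin{equation}\label{eq:system}
  (N\cdot\cK)_{ij\dots j}=0\quad(i\ne j),\qquad
  (N\cdot\Sigma)_{ij}=0\quad(j\to i\in F),\qquad
  \tr N=0.
\end{equation}
By Proposition~\ref{prop:solve}, their determinant is a rational function of $\theta$ whose denominator has no zero in $\Theta_G$. Its zero set $\cN_G$ is therefore an algebraic subset of $\Theta_G$.

\medskip\noindent
\emph{Step 1: identifiability outside $\cN_G$.}
Let $\theta\notin\cN_G$, and let $\theta'=(M',\cC_2',\cC_r')\in\Theta_G$ have the same image. Stable matrices have negative trace, so $c=\tr M'/\tr M$ is positive. The matrix $N=M'-cM$ has trace zero, and
\[
  N\cdot\Sigma=c\,\cC_2-\cC_2',\qquad N\cdot\cK=c\,\cC_r-\cC_r'
\]
are diagonal. Thus $N$ solves \eqref{eq:system}. It follows that $N=0$, and the display then gives $\theta'=c\theta$. The other inclusion in \eqref{eq:fibre} holds by homogeneity of \eqref{eq:lyap}.

\medskip\noindent
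\emph{Step 2: a point outside $\cN_G$ for each $(\cC_2,\cC_r)$.}
Let $B_{ij}=1$ if $j\to i\in F$, and $B_{ij}=0$ otherwise. Since $G$ has all self-loops, $M=-I+\eps B$ lies in $\Rstab$ for small $\eps$. Let $(k,T)$ stand for either $(2,\Sigma)$ or $(r,\cK)$. Equation \eqref{eq:lyap} reads $kT=\cC_k+\eps B\cdot T$, and $T$ stays bounded as $\eps\to0$ by Proposition~\ref{prop:solve}. Substituting the equation into itself gives
\[
  kT=\cC_k+\frac{\eps}{k}\,B\cdot\cC_k+O(\eps^2).
\]
For $\eps\ne0$, make the invertible change of unknowns $N=D+\eps Y$, where $D=\diag(x_1,\dots,x_d)$ and $Y$ has zero diagonal. Then
\[
  \frac{k}{\eps}\,N\cdot T
  =\frac1\eps\,D\cdot\cC_k+Y\cdot\cC_k+\frac1k\,D\cdot(B\cdot\cC_k)+O(\eps),
\]
where the remainder is linear in $(D,Y)$ with coefficients $O(\eps)$. The tensor $D\cdot\cC_k$ is diagonal, so it does not enter \eqref{eq:system}. Multiply each cumulant equation in \eqref{eq:system} by its $k/\eps$ and let $\eps\to0$. By \eqref{eq:rule1} and \eqref{eq:rule2}, the coefficients converge to those of the square system
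\begin{align}
  b_j\Bigl(Y_{ij}+\frac{x_i+(r-1)x_j}{r}\,B_{ij}\Bigr)&=0 &&(i\ne j),\label{eq:limr}\\
  a_j\Bigl(Y_{ij}+\frac{x_i+x_j}{2}\Bigr)+a_iY_{ji}&=0 &&(j\to i\in F),\label{eq:lim2}\\
  x_1+\dots+x_d&=0.\label{eq:limtr}
\end{align}
In \eqref{eq:lim2} we used that $B_{ij}=1$ and $B_{ji}=0$ when $j\to i\in F$.

Consider a solution of this system and an edge $j\to i\in F$. Equation \eqref{eq:limr} for the pair $(j,i)$ gives $Y_{ji}=0$. Equations \eqref{eq:lim2} and \eqref{eq:limr} for the pair $(i,j)$ then give
\[
  \frac{x_i+x_j}{2}=-Y_{ij}=\frac{x_i+(r-1)x_j}{r},
\]
whence $(r-2)(x_i-x_j)=0$. As $F$ is a spanning tree, all the $x_i$ are equal. They vanish by \eqref{eq:limtr}, and then $Y=0$ by \eqref{eq:limr}.

The limiting system is thus non-singular. By continuity of the determinant, the rescaled system is non-singular for small $\eps\ne0$, and hence so is \eqref{eq:system}. For such $\eps$ we have $(-I+\eps B,\cC_2,\cC_r)\notin\cN_G$. This shows that $\cN_G$ is proper, and it proves the corollary because $(\cC_2,\cC_r)$ was arbitrary.
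\end{proof}

\begin{remark}
Step 1 never uses the zero pattern of $M'$. As with the original proof, the conclusion therefore holds against competing stable drift matrices on any graph.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:components}]
Let $S_1,\dots,S_m$ be the components, and let $M^{(h)}$ be the block of $M$ on $S_h$, extended by zeros. Solve \eqref{eq:lyap} on each component and extend the solutions by zeros. Since $M^{(h)}\cdot T=0$ whenever $T$ is supported on another component, these solutions add up to $(\Sigma,\cK)$, and each $M^{(h)}$ lies in $V(\theta)$. The $M^{(h)}$ are non-zero by stability and have disjoint supports, so $\dim V(\theta)\ge m$.

Now let $F$ be a spanning forest, with $d-m$ edges, and replace $\tr N=0$ in \eqref{eq:system} by the $m$ equations $\sum_{i\in S_h}N_{ii}=0$. The system is again square. In Step 2 the $x_i$ are now constant on each $S_h$, and the new equations force them to vanish. Hence the determinant is non-zero outside a proper algebraic subset. There the $m$ linear forms $\sum_{i\in S_h}N_{ii}$ have no common non-trivial zero in $V(\theta)$, so $\dim V(\theta)\le m$.
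\end{proof}

\end{document}
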